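\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\title{The signature of Einstein nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct compact Einstein nilmanifolds of nonzero scalar curvature in every indefinite signature $(p,q)$ with $p+q\geq8$. The sign of the scalar curvature can be prescribed whenever $p,q\geq2$ and $p+q\geq7$, which is the optimal non-Lorentzian range. In Lorentzian signature, we obtain positive scalar curvature in every dimension $\geq8$ and negative scalar curvature in every dimension $\geq15$.

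This determines, with nine exceptions, the signatures of left-invariant Einstein metrics of positive scalar curvature on nilpotent Lie groups.
\end{abstract}

A left-invariant Riemannian metric on a nilpotent Lie group is Einstein only if the group is abelian (\cite{Milnor}). Indefinite metrics behave differently, and they can even be Einstein with nonzero scalar curvature. The first examples, of dimension $8$, are due to Conti and Rossi, who also proved that there are none in dimension $\leq6$ (\cite{CR1}). In \cite{CR2} the same authors developed a method based on nice bases, and showed that examples exist in every dimension $\geq8$; see also the survey \cite{CR3}. The remaining dimension was settled by Fern\'andez, Freibert and S\'anchez, who found an example of dimension $7$ (\cite{FFS}).

Thus the possible dimensions are known, and the next invariant to consider is the signature. We say that a metric has signature $(p,q)$ if it has $p$ positive and $q$ negative directions. Reversing the sign of a metric exchanges $p$ and $q$ and reverses the sign of the scalar curvature, so it suffices to ask which signatures occur with \emph{positive} scalar curvature. The metric of \cite{FFS} gives $(3,4)$. The tables of \cite{CR2} give the pairs $(p,8-p)$ and $(p,9-p)$ with $3\leq p\leq7$, whilst the signature of the infinite series is not determined there. To our knowledge, no example with $p\leq2$ has appeared, nor a Lorentzian example of dimension greater than $8$.

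The Lorentzian case was studied by Boucetta and Tibssirte. They proved that nonzero scalar curvature forces the center to be Euclidean (\cite{BT1}), and that the scalar curvature of a $3$-step Einstein metric of signature $(n-1,1)$ cannot be negative (\cite{BT2}).

\smallskip
In this paper we prove that compact Einstein nilmanifolds of positive scalar curvature and signature $(p,q)$ exist in each of the following cases (Theorem~\ref{thm:main}):
\[p,q\geq2\text{ and }p+q\geq7;\qquad q=1\text{ and }p\geq7;\qquad p=1\text{ and }q\geq14.\]
The conditions $p,q\geq1$ and $p+q\geq7$ are necessary, so only the signatures $(6,1)$ and $(1,6),\dots,(1,13)$ are left; we do not decide these. If the sign of the scalar curvature is not prescribed, every indefinite signature occurs in dimension $\geq8$, and the only open case is Lorentzian signature in dimension $7$ (Corollary~\ref{cor:main}). The third case above shows that the sign restriction of \cite{BT2} fails in higher step.

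As in \cite{CR2}, we fix an orthonormal basis and solve for the structure constants. Most of our bases are not nice, so that some off-diagonal entries of the Ricci operator must be made to cancel; non-nice orthogonal bases were used in \cite{FFS}. The dimension is increased by central products with Heisenberg algebras, and by variants of the towers of one-bracket extensions of \cite{CR2}. The Lorentzian metrics are obtained by a continuity argument when the scalar curvature is positive. When it is negative, we minimize a convex function, adapting the argument used by Nikolayevsky for Riemannian nilsolitons (\cite[Theorem 3]{Nikolayevsky}).

\section{Orthonormal bases and the Ricci operator}
In this section we fix notation and write the Einstein condition in terms of structure constants.

A left-invariant metric on a nilpotent Lie group is identified with a scalar product on its Lie algebra $\g$. By \cite[Proposition 2.1]{CR1}, the Ricci tensor is
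\begin{equation}\label{eqn:ricci}
2\Ric(v,w)=\langle dv^\flat,dw^\flat\rangle-\langle\ad v,\ad w\rangle.
\end{equation}
Up to rescaling, an Einstein metric of positive scalar curvature is one whose Ricci operator satisfies
\begin{equation}\tag{E}\label{eqn:E}
2\ric=\id.
\end{equation}
Given an orthonormal basis $\{e_i\}$, set
\[\eps_i=\langle e_i,e_i\rangle,\qquad [e_i,e_j]=\sum_kc_{ijk}e_k,\qquad x_{ijk}=\eps_i\eps_j\eps_kc_{ijk}^2.\]
By \eqref{eqn:ricci}, the diagonal entry of $2\ric$ corresponding to $e_h$ is
\begin{equation}\label{eqn:diag}
R(e_h)=\sum_{i<j}x_{ijh}-\sum_{j,k}x_{hjk},
\end{equation}
and for $h\neq l$ we have $\Ric(e_h,e_l)=0$ if and only if
\begin{equation}\label{eqn:off}
\eps_h\eps_l\sum_{i<j}\eps_i\eps_jc_{ijh}c_{ijl}=\sum_{j,k}\eps_j\eps_kc_{hjk}c_{ljk}.
\end{equation}
We say that $e_h$ and $e_l$ are \emph{linked} if they both appear in some $[e_i,e_j]$, or if some $e_k$ appears in both $[e_h,e_j]$ and $[e_l,e_j]$ for some $j$. Equation \eqref{eqn:off} only needs to be checked on linked pairs. A basis is \emph{nice} in the sense of \cite{LauretWill} when it has no linked pairs.

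When we define a Lie algebra by a list of brackets, those not listed are zero, up to skew-symmetry. In each case the basis can be ordered so that the bracket of two vectors is a combination of later vectors; thus, nilpotency is automatic. We also describe a Lie algebra by the string $(de^1,\dotsc,de^n)$, where $de^k=\sum_{i<j}c_{ijk}e^{ij}$. The overall sign of $d$ is immaterial.

Given a central element $z$ of the basis and an integer $b\geq1$, we consider the condition
\begin{equation}\tag{E$_b$}\label{eqn:Eb}
\ric\text{ is diagonal},\qquad R(z)=b,\qquad R(e_h)=1\text{ for }e_h\neq z.
\end{equation}

\begin{lemma}\label{lemma:pairs}
Suppose that $\g$ satisfies \eqref{eqn:Eb}. Adjoin to the orthonormal basis $b-1$ pairs $v_i,v_i'$, with $\eps_{v_i}\eps_{v_i'}=-\eps_z$ and new brackets $[v_i,v_i']=z$. The resulting nilpotent Lie algebra satisfies \eqref{eqn:E}.
\end{lemma}
\begin{proof}
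The Jacobi identity holds because $z$ is central. The new vectors are not linked to any other, and the equations \eqref{eqn:off} for $\g$ are unchanged. Each new bracket has $x=-1$, so it gives $R(v_i)=R(v_i')=1$ and lowers $R(z)$ by one.
\end{proof}
If $\eps_z=1$, each pair adds $(1,1)$ to the signature. If $\eps_z=-1$, each pair adds either $(2,0)$ or $(0,2)$, at our choice.

\section{Non-Lorentzian signatures}
Most signatures arise from a single family.

\begin{proposition}\label{prop:quadrant}
For all $p\geq2$ and $q\geq5$ there is a nilpotent Lie algebra with a metric of signature $(p,q)$ satisfying \eqref{eqn:E}.
\end{proposition}
\begin{proof}
Fix integers $m\geq0$, $\iota\in\{0,1\}$ and $b\geq1$. Take an orthonormal basis $e_1,\dotsc,e_{6+m},z$, with an additional vector $y$ if $\iota=1$. Setting $\eta=(-1)^{m+1}$, choose the signs
\[\eps_1=\eps_z=-1,\quad\eps_2=\eps_3=\eps_y=\eta,\quad\eps_4=\eps_5=-\eta,\quad\eps_{6+i}=(-1)^i\eta.\]
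For $(m,\iota)=(0,0),(0,1),(1,0),(2,0)$, the signature is $(2,5)$, $(2,6)$, $(3,5)$, $(3,6)$ respectively. By Lemma~\ref{lemma:pairs}, it suffices to solve \eqref{eqn:Eb} for every $b$.

Set $\delta=5+\iota+m+2b$, and consider the brackets
\begin{align*}
[e_1,e_2]&=Ae_3-\rho Ue_4,&[e_2,e_3]&=Pe_{6+m},\\
[e_1,e_3]&=Be_4+\rho(Te_5-T'y),&[e_2,e_4]&=\rho Bz,\\
[e_1,e_4]&=Ce_5+C'y,&[e_2,e_5]&=Tz,\\
[e_1,e_{5+i}]&=\sqrt{\delta+1+m-i}\;e_{6+i}\quad(0\leq i\leq m),&[e_2,y]&=T'z,\\
[e_1,e_{6+m}]&=Lz,&[e_3,e_4]&=Uz,
\end{align*}
where $T'=C'=0$ if $\iota=0$. Write $t=T^2-T'^2$ and $\kappa=\rho^2-1$. The Jacobi identity is only nontrivial on $(e_1,e_2,e_3)$ and $(e_1,e_2,e_4)$, where it reads
\begin{equation}\label{eqn:jacobi}
PL=\rho(B^2+t+U^2),\qquad AU+CT+C'T'=0.
\end{equation}
The linked pairs are among $(e_2,e_3)$, $(e_4,e_5)$, $(e_4,y)$, $(e_3,e_4)$ and $(e_5,y)$. On the first three, \eqref{eqn:off} holds identically. On the fourth it follows from the second equation in \eqref{eqn:jacobi}, and on the fifth it reads
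\begin{equation}\label{eqn:5y}
CC'=-\kappa TT'.
\end{equation}

In order to choose the constants, define
\begin{gather*}
\nu=\delta+m+2,\qquad S=\sum_{i=0}^m(\delta+1+i),\qquad\Theta=S+3\delta+m+\iota-b,\\
\Omega=\Theta+\delta-b,\qquad W=\frac{(\Theta+2)(\Theta+2-\delta)}{\delta-2}.
\end{gather*}
Then $W>0$ and $\nu<\Theta+1<\Omega<2\Theta+2$. By the intermediate value theorem, there is a $Y$ in $(\nu,\Theta+1)$ such that
\begin{equation}\label{eqn:Y}
(\Theta+1-Y)(\Omega-Y)=(Y-\nu)(Y-\iota).
\end{equation}
Set $\kappa=(2\Theta+2)/W$, and take $\rho,P,L,A,B$ positive and $U$ negative, with
\begin{gather*}
\rho^2=1+\kappa,\qquad P^2=W+\Theta+2,\qquad L^2=P^2-\delta,\\
A^2=\Theta+1-Y,\qquad\kappa B^2=2\Theta+2-\Omega,\qquad\kappa U^2=\Omega-Y.
\end{gather*}
If $\iota=0$, set $T=\sqrt{Y/\kappa}$ and $C=\sqrt{Y-\nu}$. If $\iota=1$, define $\theta>0$ by $(\nu-1)\sinh^2\theta=Y-\nu$, and set
\[\sqrt\kappa\,T=\sqrt\nu\cosh\theta,\quad\sqrt\kappa\,T'=\sinh\theta,\quad C=\sqrt\nu\sinh\theta,\quad C'=-\cosh\theta.\]
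In both cases \eqref{eqn:5y} holds, and
\begin{gather*}
\kappa t=Y,\qquad\kappa T^2-C^2=\nu,\qquad C'^2-\kappa T'^2=\iota,\qquad C^2-C'^2=Y-\nu-\iota,\\
\sqrt\kappa\,(CT+C'T')=\sqrt{(Y-\nu)(Y-\iota)}.
\end{gather*}
Hence the second equation in \eqref{eqn:jacobi} follows from \eqref{eqn:Y}. Since $B^2+t+U^2=W$, the first is equivalent to
\[(W+\Theta+2)(W+\Theta+2-\delta)=W(W+2\Theta+2),\]
which is the definition of $W$. Finally, \eqref{eqn:diag} gives
\begin{align*}
R(e_1)&=A^2-B^2-\rho^2(t+U^2)+C^2-C'^2-S+L^2\\
&=\Theta+1-3\delta-m-\iota+b-S=1,\\
R(e_2)&=A^2-\rho^2(B^2+U^2)-t+P^2=2\Theta+3-\kappa W=1,\\
R(e_3)&=-A^2-B^2-\rho^2t-U^2+P^2=P^2-W-\Theta-1=1,\\
R(e_4)&=\kappa(U^2-B^2)+C^2-C'^2=2\delta-2b-2-\nu-\iota=1,\\
R(e_5)&=\kappa T^2-C^2-(\nu-1)=1,\\
R(e_{6+m})&=\delta+1-P^2+L^2=1,\\
R(z)&=\rho^2B^2+t+U^2-L^2=\Theta+\delta-\Omega=b.
\end{align*}
In addition, $R(e_{6+i})=1$ for $0\leq i<m$, and $R(y)=C'^2-\kappa T'^2=1$ if $\iota=1$.
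\end{proof}

The next statement keeps track of the signature in a tower of the type used in \cite{CR2}. Labels such as \texttt{842:117} refer to the tables of that paper.

\begin{proposition}\label{prop:tower}
For all $q\geq2$ and $p\geq q+4$ there is a nilpotent Lie algebra with a metric of signature $(p,q)$ satisfying \eqref{eqn:E}.
\end{proposition}
\begin{proof}
Set $b=q-1$ and $m=p-q-4$. Consider the Lie algebra \texttt{842:117},
\[(0,0,0,0,e^{12},e^{34},e^{15}+e^{24}+e^{36},e^{13}+e^{25}+e^{46}),\]
with signs $({+}{+}{+}{+}{-}{-}{+}{+})$. Each monomial is closed, so we may give it an arbitrary coefficient. Adjoin positive vectors $r_1,\dotsc,r_m$, with
\[[e_1,e_4]=\sqrt m\,r_1,\qquad[e_1,r_i]=\sqrt{m-i}\,r_{i+1}.\]
This defines a Lie algebra with a nice basis, and $R(r_i)=1$. Set
\begin{gather*}
\beta_1=3+\tfrac12m(m+1),\qquad\beta_2=2+b,\qquad\beta_3=3,\qquad\beta_4=2+m+b,\\
x_{157}=-\tfrac{2\beta_1+\beta_4}3,\quad x_{258}=-\tfrac{2\beta_2+\beta_3}3,\quad x_{367}=-\tfrac{2\beta_3+\beta_2}3,\quad x_{468}=-\tfrac{2\beta_4+\beta_1}3,\\
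x_{125}=1+x_{157}+x_{258},\qquad x_{346}=1+x_{367}+x_{468},\\
x_{247}=b-x_{157}-x_{367},\qquad x_{138}=1-x_{258}-x_{468}.
\end{gather*}
Only $x_{247}$ and $x_{138}$ are positive, so each $x_{ijk}$ has the sign of $\eps_i\eps_j\eps_k$ and comes from a real structure constant. The last two lines give $R(e_5)=R(e_6)=R(e_8)=1$ and $R(e_7)=b$. Substituting in \eqref{eqn:diag}, we also find
\begin{align*}
R(e_1)&=\beta_1-2-\tfrac12m(m+1)=1,&R(e_2)&=\beta_2-1-b=1,\\
R(e_3)&=\beta_3-2=1,&R(e_4)&=\beta_4-1-b-m=1.
\end{align*}
Lemma~\ref{lemma:pairs} with $z=e_7$ gives signature $(5+m+b,1+b)=(p,q)$.
\end{proof}

\begin{table}[thp]
\centering
\caption{Four sporadic examples, relative to an orthonormal basis\label{table}}
\small
\begin{tabular}{lcc}
\toprule
$\g$&Metric&Sign.\\
\midrule
$0,0,2e^{12},\frac4{\sqrt3}e^{12},\sqrt{\frac{20}3}e^{13},2e^{15}+\frac4{\sqrt3}e^{23}+2e^{24},$&$({+}{+}{-}{+}{+}{-}{+})$&$(5,2)$\\
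\quad$\frac5{\sqrt3}e^{14}+\sqrt{\frac{11}3}(e^{26}-e^{35})$\\[8pt]
$0,0,\frac{2\sqrt{91}}3e^{12},\frac{4\sqrt7}3e^{12},\sqrt{\frac{20}3}e^{13},$&$({+}{+}{+}{-}{-}{+}{-})$&$(4,3)$\\
\quad$\sqrt{\frac{92}3}e^{15}+\frac{4\sqrt{13}}3e^{23}-\frac{14}3e^{24},$\\
\quad$\frac5{\sqrt3}e^{14}+\sqrt{\frac{91}3}e^{26}-\sqrt{23}e^{35}$\\[8pt]
$0,0,0,\sqrt{\frac{11}2}e^{12},\sqrt{\frac{29}3}e^{13},\sqrt{\frac{47}6}e^{24},$&$({+}{+}{-}{+}{+}{-}{-}{+})$&$(5,3)$\\
\quad$\sqrt{\frac{55}6}e^{15}+\sqrt{\frac{61}6}e^{23},$\\
\quad$\sqrt{\frac{37}3}e^{14}+\sqrt{\frac{53}6}e^{26}+\sqrt{\frac32}e^{35}$\\[8pt]
$0,0,0,0,\sqrt7e^{12},\sqrt7e^{34},\sqrt5e^{13}+\sqrt3e^{24},$&$({+}{+}{+}{-}{-}{+}{+}{+}{-})$&$(6,3)$\\
\quad$\sqrt8e^{15}+3e^{23},3e^{14}+\sqrt8e^{36}$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{thm:nonlorentzian}
For all $p,q\geq2$ with $p+q\geq7$ there is a nilpotent Lie algebra with a metric of signature $(p,q)$ satisfying \eqref{eqn:E}.
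\end{theorem}
\begin{proof}
Propositions~\ref{prop:quadrant} and~\ref{prop:tower} leave out
\[(5,2),\ (4,3),\ (5,3),\ (6,3),\ (3,4),\ (4,4),\ (5,4),\ (6,4),\ (7,4).\]
Five of these are known. The metric of \cite[Theorem 2.2]{FFS} has signature $(3,4)$ and satisfies $\Ric=\lambda g$ with $\lambda>0$. The tables of \cite{CR2} contain solutions of \eqref{eqn:E} of signature $(5,3)$, $(6,3)$, $(4,4)$ and $(5,4)$, on \texttt{8531:60a}, \texttt{952:355}, \texttt{842:117} and \texttt{9631:96a} respectively.

In the first two entries of Table~\ref{table}, the Jacobi identity reduces to
\[c_{123}c_{357}+c_{156}c_{267}=0.\]
The only linked pair is $(e_3,e_4)$, for which \eqref{eqn:off} reads
\[\eps_1\eps_3\eps_4c_{123}c_{124}=\eps_6c_{236}c_{246}.\]
Both equations hold, and \eqref{eqn:diag} gives $R(e_h)=1$ for all $h$. This yields $(5,2)$ and $(4,3)$.

The last two entries are \texttt{8531:60a} and \texttt{952:355} with different metrics. The bases are nice, and \eqref{eqn:diag} shows that \eqref{eqn:Eb} holds with $b=2$, for $z=e_8$ and $z=e_7$ respectively. In both cases $\eps_z=1$, so Lemma~\ref{lemma:pairs} yields $(6,4)$ and $(7,4)$.
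\end{proof}

\section{Lorentzian metrics of positive scalar curvature}
The Lie algebra \texttt{86532:6} has a solution of \eqref{eqn:E} of signature $(7,1)$, see \cite{CR2}. We enlarge it by replacing the basis element $e_4$ with a plane, and attaching a tower to this plane.

\begin{theorem}\label{thm:positive}
For each $n\geq8$ there is a nilpotent Lie algebra with a metric of signature $(n-1,1)$ satisfying \eqref{eqn:E}.
\end{theorem}
\begin{proof}
We may assume $n=8+m$, with $m\geq1$. Set
\[h=12+\frac{m(m+7)}6,\qquad k=12+\frac{m(m+4)}3,\qquad T=15+\frac{m(m+3)}2,\]
so that $2k-h=T-3$, $2h-k=12+m$ and $h-4>m$. Given $x,y>0$, define
\begin{gather*}
a=x+y+T,\qquad u=x+T,\qquad v=y+T,\qquad l=\frac{a(k-1)}x,\qquad l'=\frac{a(h-1)}y,\\
f=l'-u+k-h+2,\qquad\mu=f+h-4.
\end{gather*}
We claim that $x$ and $y$ can be chosen so that
\begin{equation}\label{eqn:claim}
l+l'=u+v+1,\qquad0<f<5,\qquad fu=v\,\frac{(5-f)(\mu-m)}\mu.
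\end{equation}
Write $x=ts$ and $y=(1-t)s$, with $0<t<1$ and $s>0$. The first condition becomes
\[\frac{k-1}t+\frac{h-1}{1-t}=s+\frac{(T+1)s}{s+T}.\]
The right-hand side increases from $0$ to $\infty$, so this determines $s$ as a continuous function of $t$, which diverges at both ends. As $t\to0$, we have $x\to k-1$ and $l'\to h-1$, hence $f\to2-T<0$. As $t\to1$, we have $y\to h-1$ and $l\to k-1$, hence $f=v-l+k-h+3\to T+3>5$.

Thus, there is an interval $[t_0,t_1]$ such that $f(t_0)=0$, $f(t_1)=5$ and $0<f<5$ in the interior. In the last equation of \eqref{eqn:claim}, the left-hand side is the smaller at $t_0$ and the greater at $t_1$. The claim follows.

Take an orthonormal basis $e_1,\dotsc,e_8,r_1,\dotsc,r_m$ in which $e_6$ is the only negative vector, and let $\Pi$ be the plane with basis $e_4,r_1$. Since $m<\mu<h+1$, there is a unit vector $\phi=(\phi_1,\phi_2)$ in $\Pi$, with nonzero components, such that
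\[\frac{\phi_1^2}{h+1}+\frac{\phi_2^2}m=\frac1\mu.\]
Then $\diag(h+1,m)-\mu\,\phi\otimes\phi$ is singular, with trace $5+m-f>0$. Therefore, for some $D\in\Pi$,
\begin{equation}\label{eqn:plane}
D\otimes D+\mu\,\phi\otimes\phi=\diag(h+1,m),\qquad|D|^2=5+m-f.
\end{equation}
Evaluating on $\phi$, we obtain
\[\langle D,\phi\rangle^2=h+1+m-\frac{(h+1)m}\mu-\mu=\frac{(5-f)(\mu-m)}\mu.\]
By \eqref{eqn:claim}, we can choose the sign of $D$ so that $\sqrt v\,\langle D,\phi\rangle=\sqrt{fu}$. With $w$ ranging in $\Pi$, define
\begin{align*}
[e_1,e_2]&=\sqrt a\,e_3,&[e_1,e_3]&=D,&[e_2,e_3]&=\sqrt f\,e_5,\\
[e_1,e_5]&=\sqrt u\,e_6,&[e_2,w]&=\sqrt v\,\langle\phi,w\rangle e_6,&[e_1,r_i]&=\sqrt{m-i}\,r_{i+1},\\
[e_1,e_6]&=\sqrt l\,e_7,&[e_3,w]&=\sqrt{vl/a}\,\langle\phi,w\rangle e_7,&[e_2,e_5]&=\sqrt k\,e_7,\\
[e_2,e_6]&=\sqrt{l'}\,e_8,&[e_3,e_5]&=-\sqrt{ul'/a}\,e_8,&[e_1,e_4]&=\sqrt h\,e_8.
\end{align*}
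The Jacobi identity is only nontrivial on $(e_1,e_2,e_3)$, where it holds by the choice of $D$, and on $(e_1,e_2,w)$ and $(e_1,e_2,e_5)$, where it holds identically. Notice that
\[vl/a=l+1-k,\qquad ul'/a=l'+1-h,\qquad v-vl/a=\mu.\]
The only linked pair is $(e_4,r_1)$. By \eqref{eqn:ricci}, the restriction of $2\ric$ to $\Pi$ is
\[D\otimes D+(v-vl/a)\,\phi\otimes\phi-\diag(h,m-1),\]
which is the identity by \eqref{eqn:plane}. Clearly $R(r_i)=1$ for $i\geq2$. Using $l+l'=a+T+1$, the other diagonal entries are
\begin{align*}
R(e_1)&=-a-|D|^2+u+l-h-\tfrac12m(m-1)=T-14-2m-\tfrac12m(m-1)=1,\\
R(e_2)&=-a-f+v+l'-k=T-2k+h-2=1,\\
R(e_3)&=a-|D|^2-f-(l+1-k)-(l'+1-h)=h+k-T-8-m=1,\\
R(e_5)&=f+u-k-(l'+1-h)=1,\\
R(e_6)&=l+l'-u-v=1,\\
R(e_7)&=-l+(l+1-k)+k=1,\\
R(e_8)&=-l'+(l'+1-h)+h=1.\qedhere
\end{align*}
\end{proof}

\section{Lorentzian metrics of negative scalar curvature}
In our normalization, these correspond to solutions of \eqref{eqn:E} with a single positive direction. The Lie algebras we use have two generators that act on a long string of vectors as a shift and its square. The positive direction is spanned by their bracket.

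\begin{theorem}\label{thm:negative}
For each $n\geq15$ there is a nilpotent Lie algebra with a metric of signature $(1,n-1)$ satisfying \eqref{eqn:E}.
\end{theorem}
\begin{proof}
We first show that $n=3+N+2h$ for some integers $N\geq12$ and $h\geq0$ such that
\[K=\tfrac12(N-12)(N+1)-5h\quad\text{satisfies}\quad0\leq K<2N-8.\]
For $n=15,16$, take $h=0$. To pass from $n$ to $n+2$, increase $h$ by one if $K\geq5$. Otherwise, increase $N$ by two; this replaces $K$ with $K+2N-9$, which is less than $2(N+2)-8$.

Set $\xi=K/(2N-8)\in[0,1)$ and $\alpha=N+h-\xi$, and define
\[c_1=1-\xi,\qquad c_i=i-2\xi\quad(2\leq i\leq N-1).\]
The $c_i$ are positive and increasing, and the definition of $\xi$ is equivalent to
\begin{equation}\label{eqn:sum}
c_1+\dots+c_{N-1}=5\alpha+6.
\end{equation}
Consider the linear system in the unknowns $f_1,\dotsc,f_{N-1},g_1,\dotsc,g_{N-1}$ given by
\begin{equation}\label{eqn:linear}
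f_i+g_{i-1}+g_i=c_i\quad(1\leq i\leq N-1),\qquad g_1+\dots+g_{N-1}=2\alpha+2,
\end{equation}
where $g_0=0$. It has a positive solution $(\bar f,\bar g)$ with $\bar g_{N-1}=1$. Indeed, $c_{N-1}\leq\alpha-1$, so \eqref{eqn:sum} gives $c_1+\dots+c_{N-2}\geq4\alpha+7$. Thus, the last equation is solved by setting $\bar g_i=\theta c_i/2$ for $i\leq N-2$, for some $\theta\in(0,1)$. The resulting $\bar f_i$ are positive, because the $c_i$ increase and $c_{N-1}-1=c_{N-2}$.

Introduce real variables $t_1,\dotsc,t_{N-1},\tau$, and write
\[s_i=\tau+t_i+t_{i+1}\quad(1\leq i\leq N-2),\qquad s_{N-1}=\tau+t_{N-1}.\]
Consider the function
\[\Psi=\sum_{i=1}^{N-1}(e^{t_i}-\bar f_it_i)+\sum_{i=1}^{N-2}(e^{s_i}-\bar g_is_i)+\bigl(\alpha\log(1+e^{s_{N-1}})-s_{N-1}\bigr).\]
Each summand is bounded below and tends to $+\infty$ as its argument tends to $\pm\infty$; for the last one, this holds because $\alpha>1$. The arguments determine $(t,\tau)$, so $\Psi$ attains a minimum. The linear terms add up to $-\sum c_it_i-(2\alpha+2)\tau$. Therefore, at the minimum,
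\[f_i=e^{t_i},\qquad g_i=e^{s_i}\quad(i\leq N-2),\qquad g_{N-1}=\frac{\alpha\,e^{s_{N-1}}}{1+e^{s_{N-1}}}\]
is a solution of \eqref{eqn:linear}.

Take an orthonormal basis $e_1,e_2,e_3,r_1,\dotsc,r_N$ in which $e_3$ is the only positive vector, and define
\begin{gather*}
[e_1,e_2]=\sqrt{\alpha+1}\,e_3,\qquad[e_1,e_3]=-\sqrt{g_{N-1}}\,r_{N-1},\qquad[e_2,e_3]=\sqrt{\alpha-g_{N-1}}\,r_N,\\
[e_1,r_i]=\sqrt{f_i}\,r_{i+1}\quad(i\leq N-1),\qquad[e_2,r_i]=\sqrt{g_i}\,r_{i+2}\quad(i\leq N-2),\\
[r_1,r_2]=\sqrt\xi\,r_N.
\end{gather*}
The Jacobi identity is only nontrivial on the triples $(e_1,e_2,r_i)$. It holds because $g_i=e^\tau f_if_{i+1}$, so that $\ad e_2=e^{\tau/2}(\ad e_1)^2$ on the span of the $r_i$. The only linked pair is $(e_3,r_{N-2})$, for which \eqref{eqn:off} reads
\[\sqrt{g_{N-1}f_{N-2}}=\sqrt{(\alpha-g_{N-1})g_{N-2}}.\]
This holds because $g_{N-1}/(\alpha-g_{N-1})$ and $g_{N-2}/f_{N-2}$ both equal $e^\tau f_{N-1}$.

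The $x_{ijk}$ are positive for the three brackets that involve $e_3$, and equal to $-c_{ijk}^2$ for the others. By \eqref{eqn:sum} and \eqref{eqn:linear}, we have $\sum f_i-g_{N-1}=\alpha+2$. Hence
\begin{align*}
R(e_1)&=-(\alpha+1)-g_{N-1}+\textstyle\sum_{i\leq N-1}f_i=1,\\
R(e_2)&=-(\alpha+1)-(\alpha-g_{N-1})+\textstyle\sum_{i\leq N-2}g_i=1,\\
R(e_3)&=(\alpha+1)-g_{N-1}-(\alpha-g_{N-1})=1,\\
R(r_1)&=f_1+g_1+\xi=c_1+\xi=1,\\
R(r_2)&=f_2+g_2-f_1+\xi=c_2-c_1+\xi=1,\\
R(r_i)&=f_i+g_i-f_{i-1}-g_{i-2}=c_i-c_{i-1}=1\qquad(3\leq i\leq N-1),\\
R(r_N)&=\alpha-g_{N-1}-f_{N-1}-g_{N-2}-\xi=\alpha-c_{N-1}-\xi=h+1.
\end{align*}
The statement follows from Lemma~\ref{lemma:pairs}, adjoining $h$ pairs of negative vectors with $z=r_N$.
\end{proof}

\section{Compact quotients}
By \cite{Malcev}, a simply connected nilpotent Lie group $G$ has a compact quotient $\Gamma\backslash G$ if its Lie algebra has rational structure constants in some basis. A left-invariant Einstein metric then descends to the quotient.

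\begin{lemma}\label{lemma:rational}
Each Lie algebra used in Theorems~\ref{thm:nonlorentzian}, \ref{thm:positive} and~\ref{thm:negative} has a basis with rational structure constants.
\end{lemma}
\begin{proof}
For the examples quoted from \cite{CR2,FFS}, this is part of the quoted results. The bases that we construct contain a multiple of $z$, so the pairs of Lemma~\ref{lemma:pairs} can be ignored. We repeatedly use the following fact: if a rescaling of the basis multiplies some constants by multiplicatively independent monomials in the scaling factors, these constants can be made equal to $0$ or $\pm1$.

This fact applies to all the $c_{ijk}$ in Proposition~\ref{prop:tower} and in the last two entries of Table~\ref{table}, since the root matrices are surjective (see \cite{CR2}). In the first two entries, subtract a multiple of $e^3$ from $e^4$ to make it closed, and a multiple of $e^5$ from $e^7$ to remove the resulting term $e^{13}$. The constants $c_{123}$, $c_{135}$, $c_{156}$, $c_{236}$, $c_{246}$, $c_{147}$, $c_{267}$ can then be normalized, and the Jacobi identity determines $c_{357}$.

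In Proposition~\ref{prop:quadrant}, set $N=7+m$, $E_1=e_1$, $E_2=e_2$ and $E_{i+1}=[E_1,E_i]$ for $2\leq i<N$. Together with $y$, if present, these form a basis. The other brackets are
\begin{gather*}
[E_2,E_3]=\alpha E_{N-1}+\beta E_N,\qquad[E_2,E_4]=\alpha E_N,\\
[E_2,E_5]=-[E_3,E_4]=\gamma E_N,\qquad[E_2,y]=\gamma'E_N,
\end{gather*}
with $\gamma\neq0$. Replacing $E_2$ with $E_2+cE_4$ adds $2c\gamma$ to $\beta$, so we can assume $\beta=0$. Multiplying $E_1,E_2$ by $\lambda,\mu$ multiplies $\alpha,\gamma$ by $\mu\lambda^{4-N},\mu\lambda^{5-N}$. Thus, $\alpha$ and $\gamma$ can be normalized, and so can $\gamma'$ by rescaling $y$.

In Theorem~\ref{thm:positive}, set $E_1=e_1$, $E_2=e_2$ and
\begin{gather*}
E_3=[E_1,E_2],\qquad E_4=[E_1,E_3],\qquad E_5=[E_2,E_3],\\
E_6=[E_1,E_5],\qquad E_7=[E_1,E_6],\qquad E_8=[E_2,E_6].
\end{gather*}
Complete these to a basis with a nonzero $w_1\in\Pi$ orthogonal to $\phi$ and $w_{i+1}=[E_1,w_i]$ for $i<m$. The other brackets are
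\begin{gather*}
[E_2,E_4]=E_6,\qquad[E_3,E_4]=E_7,\qquad[E_3,E_5]=-E_8,\\
[E_2,E_5]=\alpha E_7,\qquad[E_1,E_4]=\beta E_8+\gamma w_2;
\end{gather*}
if $m=1$, the term $\gamma w_2$ is replaced by a bracket $[E_1,w_1]=\gamma E_8$. Rescaling $E_1,E_2$ multiplies $\alpha,\beta$ by $\mu\lambda^{-2},\lambda\mu^{-2}$, and rescaling $w_1$ then normalizes $\gamma$.

In Theorem~\ref{thm:negative}, set $E_1=e_1$, $E_2=e^{-\tau/2}e_2$, $E_3=[E_1,E_2]$, $w_1=r_1$ and $w_{i+1}=[E_1,w_i]$. Then $[E_2,w_i]=w_{i+2}$. Adding a suitable multiple of $w_{N-3}$ to $E_2$, we can assume that the other brackets are
\[[E_1,E_3]=0,\qquad[E_2,E_3]=\beta w_N,\qquad[w_1,w_2]=\gamma w_N.\]
Multiplying $E_1,E_2,w_1$ by $\lambda,\lambda^2,\mu$ multiplies $\beta,\gamma$ by $\lambda^{6-N}\mu^{-1},\lambda^{2-N}\mu$, and these monomials are independent.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $(p,q)$ is not one of $(6,1)$, $(1,6),(1,7),\dots,(1,13)$. Then the following are equivalent:
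\begin{enumerate}
\item some nilpotent Lie group has a left-invariant Einstein metric of signature $(p,q)$ and positive scalar curvature;
\item some compact nilmanifold has an invariant Einstein metric of signature $(p,q)$ and positive scalar curvature;
\item $p\geq1$, $q\geq1$ and $p+q\geq7$.
\end{enumerate}
\end{theorem}
\begin{proof}
The second condition clearly implies the first. A definite Einstein metric on a nilpotent Lie algebra is flat by \cite{Milnor}, and any Einstein metric on a nilpotent Lie algebra of dimension $\leq6$ is Ricci-flat by \cite[Theorem 4.3]{CR1}. Thus, the first condition implies the third. The third implies the second by Theorems~\ref{thm:nonlorentzian}, \ref{thm:positive}, \ref{thm:negative} and Lemma~\ref{lemma:rational}.
\end{proof}

Since we can reverse the sign of the metric, we also obtain:
\begin{corollary}\label{cor:main}
Every indefinite signature $(p,q)$ with $p+q\geq8$ is realized by a compact Einstein nilmanifold of nonzero scalar curvature. Both signs of the scalar curvature occur if $p+q\geq15$, and also if $p,q\geq2$ and $p+q\geq7$.
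\end{corollary}

\begin{remark}
The nine exceptions correspond to two questions that remain open. Is there a Lorentzian nilpotent Lie algebra of dimension $7$ that is Einstein but not Ricci-flat? For which $8\leq n\leq14$ is there an Einstein nilpotent Lie algebra of signature $(n-1,1)$ and negative scalar curvature? The bound $15$ arises from the condition $K\geq0$ in our construction, and we do not claim that it is optimal.
\end{remark}

\end{document}
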